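\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bt}{\Delta\mathbf{t}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{The Attainable Surfaces of Constant Temperature in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford proposed that the vector of occupation times of an $N$-state system
determines its temperature, through an $L_2$ relation with an unspecified
constant. Here the possible surfaces of constant temperature are derived from
the Schr\"odinger equation. A bath at temperature $\theta$ is required to end
each cycle with a canonically distributed state, for all energy assignments of
spread at most $W$. The least mean time that a cycle can spend in a given state
is found exactly, by means of an energy--time inequality involving relative
entropy. For large $W/\theta$ it is $(\hbar/2\pi\theta)\ln(W/\theta)$ to leading
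order. All $N$ limits can be reached together to this order, and every smooth
surface lying beyond them is realized by some bath. Ford's surfaces therefore
require a constant exponentially large in $W/\theta$, and the limiting surfaces
are governed by the rare state alone. The least mean duration of a cycle is
asymptotically $(N\hbar/2\pi\theta)\ln(W/\theta)$, compared with the known
Planckian bound $\hbar/2\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Planck's constant turns a temperature $\theta$ into a time $\hbar/\theta$. A
system with $N$ states has $N$ characteristic times
$\bt=(\Delta t_1,\ldots,\Delta t_N)$, the mean times spent in each state during
a cycle. It will be shown that they are limited by a relation of the form
$$
\theta\,\min_k\Delta t_k\;\gtrsim\;\frac{\hbar}{2\pi}\ln\frac{W}{\theta},
$$
where $W$ is the range of energies over which the bath works. To leading order
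the relation is sharp, and there is no other restriction.

The setting is that of Ford \cite{ford}. Subsystems with a common state space
and different energies $\bH=(H_1,\ldots,H_N)$, $\sum_kH_k=0$, are exposed to the
same bath. As $\bH$ varies, $\bt$ traces out a surface of constant temperature.
Assuming the ratios
\begin{equation}\label{ratios}
\Delta t_k/\Delta t_j=e^{-(H_k-H_j)/\theta},
\end{equation}
Ford arrives at
\begin{equation}\label{ford}
\|(\bH,\theta)\|_2\,\|\bt\|_2=K
\end{equation}
with an arbitrary constant $K$. The formula was developed into an effective
temperature in \cite{fh,hunt}, where a mixing time often serves as the length of
a cycle. Scaling alone gives only $\theta=\hbar\,\Phi/\|\bt\|_1$, with $\Phi$ an
unknown function of the ratios. These works fix $\Phi$ by matching rigid
rotations in energy with rigid rotations in time. They do not determine which
surfaces the dynamics permits.

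The closest dynamical result is the Planckian bound of Abiuso {\it et al.}
\cite{abiuso}, recently extended to strong coupling \cite{jimenez}. A device
which thermalizes a family of Hamiltonians, without being told which is present,
needs a time $\tau\ge\chi\hbar/\theta$, where $\chi\le1/2$ depends on the family
and the accuracy. That bound compares two Hamiltonians at a time and is tight
for a family of two. We adopt the same notion of an energy-independent device,
allow it to stop at a random time, and use a whole line of Hamiltonians at once.

\section{Restrictions on the Bath and on the Variations of $H$}

The subsystem has orthonormal states $|1\rangle,\ldots,|N\rangle$, $N\ge2$, and
Hamiltonian $\sum_kH_k|k\rangle\langle k|$. The bath, its coupling to the
subsystem and the joint initial state are arbitrary, except that they do not
depend on $\bH$. Until the final formula, units are chosen so that
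$\hbar=\theta=1$, and $w=W/\theta$. Constants $C$, and those implied by
$O(\cdot)$, depend only on $N$.

Let $U(t)$ be the joint propagator at $\bH=0$. It need only be strongly
measurable, so instantaneous operations are allowed. With
$P_k(t)=U(t)^\dagger|k\rangle\langle k|U(t)$, the joint state in the interaction
picture obeys
\begin{equation}\label{schr}
i\dot\psi=\sum_kH_kP_k(t)\,\psi,\qquad\|\psi(0)\|=1 .
\end{equation}
At times $t_1<t_2<\cdots\to\infty$ a projective measurement
$\{E_{n0},\ldots,E_{nN}\}$, also independent of $\bH$, is made. An outcome
$j\ge1$ ends the cycle with result $j$. Otherwise the cycle continues, and
$\psi$ is replaced by $E_{n0}\psi$ without renormalization. Mixed states, random
choices, feedback and general measurements are included by enlarging the bath.
The probability of result $j$ and the occupation time of state $k$ are
\begin{equation}\label{defs}
q_j(\bH)=\sum_n\|E_{nj}\psi(t_n^-)\|^2,\qquad
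\Delta t_k(\bH)=\int_0^\infty\|P_k(t)\psi(t)\|^2\,dt .
\end{equation}
Thus $\Delta t_k$ is the usual dwell time \cite{smith}, whose discrete analogue
appears in query complexity \cite{belovs}, and $\|\bt\|_1$ is the mean duration
of a cycle.

Uniform translations of $\bH$ do not affect (\ref{defs}). Functions of the
energies are therefore regarded as functions on the hyperplane
$X=\{x:\sum_kx_k=0\}$, extended to $\mathbb{R}^N$ by translation invariance.
Write
$$
p_j(\bH)=\frac{e^{-H_j}}{Z(\bH)},\qquad Z(\bH)=\sum_ke^{-H_k},\qquad
S(\bH)=\max_kH_k-\min_kH_k,\qquad \Omega_w=\{S\le w\}.
$$
The bath {\it has temperature $\theta$, with range $w$ and accuracy
$\varepsilon$}, if for every $\bH\in\Omega_w$ the cycle ends with probability
one and
\begin{equation}\label{canon}
\tfrac12\sum_j|q_j(\bH)-p_j(\bH)|\le\varepsilon .
\end{equation}
It is {\it exact} if $\varepsilon=0$.

This convention differs from that of \cite{ford}, where a cycle ends on a return
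to the least visited state. Ours ends on delivery of an equilibrium state, as in
the stopping-rule approach to mixing times \cite{aldous}. The ratios
(\ref{ratios}) are not needed for the lower bounds and will be imposed at the
end.

\section{$N$ One-Dimensional Subspaces}

Through each $\bH$ pass $N$ lines $\bH+s\be_k$, along which a single energy
varies. The results of the cycle along the $k$th line limit the time spent in
the $k$th state. Let $D(q\|q')=\sum_jq_j\ln(q_j/q'_j)$.

\medskip
\noindent{\bf Proposition 1.} {\it For any bath, canonical or not, whose cycle
ends with probability one at $\bH$,}
\begin{equation}\label{main}
\Delta t_k(\bH)\;\ge\;I_k[q](\bH):=\frac1{2\pi}\int_{-\infty}^{\infty}
D\big(q(\bH)\,\big\|\,q(\bH+s\be_k)\big)\,\frac{ds}{s^2}.
\end{equation}

The proof joins the idea behind Bode's gain--phase relation \cite{bode} to a
boundary estimate of Julia--Carath\'eodory type. We may assume
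$\Delta t_k<\infty$. For $\mathrm{Im}\,z\le0$ let $\psi_z$ solve (\ref{schr})
with $H_k$ replaced by $H_k+z$. At each finite time it is entire in $z$, by the
Dyson series. Collect the amplitudes for ending the cycle into vectors
$$
A_j(z)=\big(E_{nj}\psi_z(t_n^-)\big)_{n\ge1},\qquad A=(A_1,\ldots,A_N),
$$
and for $\eta\ge0$ put $v_\eta(t)=P_k(t)\psi_{-i\eta}(t)$. In $L_2(dt)$ one has
$\|v_0\|^2=\Delta t_k$. Between measurements,
$$
\frac{d}{dt}\langle\psi_{z'},\psi_z\rangle
=-i(z-\overline{z'})\langle\psi_{z'},P_k\psi_z\rangle .
$$
Integrate this identity and account for the amplitudes removed at each $t_n$.
Since $\|\psi_0(t)\|\to0$, the result is $\|A(z)\|\le1=\|A(0)\|$ and
\begin{equation}\label{balance}
\|A(-i\eta)\|^2\le1-2\eta\|v_\eta\|^2,\qquad
\langle A(0),A(-i\eta)\rangle=1-\eta\langle v_0,v_\eta\rangle .
\end{equation}
Consequently
\begin{equation}\label{julia}
\|A(0)-A(-i\eta)\|^2\le
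2\eta\big(\mathrm{Re}\langle v_0,v_\eta\rangle-\|v_\eta\|^2\big).
\end{equation}
The right side must be nonnegative, so $\|v_\eta\|\le\|v_0\|$. Also
$v_\eta(t)\to v_0(t)$ for each $t$ as $\eta\to0$. These two facts give
$v_\eta\to v_0$ in $L_2(dt)$. Hence both sides of (\ref{julia}) are $o(\eta)$.

For each $j$ with $q_j=q_j(\bH)>0$ define
$f_j(z)=\langle A_j(0),A_j(z)\rangle/q_j$. By the Cauchy--Schwarz inequality the
series over $n$ converges uniformly. Thus $f_j$ is bounded and continuous on the
closed lower half plane and analytic inside it. For real $s$,
$|f_j(s)|^2\le q_j(\bH+s\be_k)/q_j$. The logarithm of the modulus of such a
function is at most the Poisson integral of its boundary values \cite{garnett}.
Multiplying that inequality by $-2q_j/\eta$ and summing gives
\begin{equation}\label{poisson}
-\frac1\eta\sum_jq_j\ln|f_j(-i\eta)|^2\;\ge\;
\frac1\pi\int\frac{D\big(q(\bH)\|q(\bH+s\be_k)\big)}{s^2+\eta^2}\,ds .
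\end{equation}
By (\ref{julia}), $|1-f_j(-i\eta)|^2=o(\eta)$, so
$-\ln|f_j|^2=2\,\mathrm{Re}(1-f_j)+o(\eta)$. By (\ref{balance}) the left side of
(\ref{poisson}) is then $2\,\mathrm{Re}\langle v_0,v_\eta\rangle+o(1)$, which
tends to $2\Delta t_k$. On the right $D\ge0$, because
$\sum_jq_j(\bH+s\be_k)\le1$. Monotone convergence proves (\ref{main}).

The proof also gives a condition for equality. If every $f_j$ is bounded away
from zero on the half plane, then $\ln|f_j|$ is bounded and harmonic, and
(\ref{poisson}) and (\ref{main}) are equalities.

Now let the bath satisfy (\ref{canon}), let $S=S(\bH)<w$, and put
$m=\min\{w-S,\ln(1/\varepsilon)\}$. For $0<s\le m$ both points $\bH\pm s\be_k$
lie in $\Omega_w$, and $\varepsilon\le e^{-s}$. Therefore
$$
q_k(\bH+s\be_k)\le Ne^{S-s},\qquad 1-q_k(\bH-s\be_k)\le Ne^{S-s}.
$$
Merging all results other than $k$ does not increase $D$, and a binary entropy
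is at most $\ln2$. The relative entropies at $s$ and $-s$ are thus at least
$q_k(s-S-\ln N)-\ln2$ and $(1-q_k)(s-S-\ln N)-\ln2$. Their sum is at least
$s-\ell$, where $\ell=S+\ln4N$. Integrating $(s-\ell)/s^2$ from $\ell$ to $m$
yields
\begin{equation}\label{lower}
\Delta t_k(\bH)\;\ge\;\frac1{2\pi}
\left[\ln\frac{\min\{w-S,\ \ln(1/\varepsilon)\}}{S+\ln4N}-1\right]
\qquad\text{for every }k .
\end{equation}
(If $m\le\ell$ there is nothing to prove.) In particular, a bath which is exact
for all energies has infinite occupation times.

The result may be compared directly with \cite{abiuso}. Suppose that at a fixed
time $\tau$ a device comes within Bures angle $\varepsilon$ of the Gibbs state,
for all Hamiltonians of spectral width at most $w$. Measuring in a fixed basis
then gives (\ref{canon}), with $\|\bt\|_1=\tau$. Summing (\ref{lower}) at
$\bH=0$ gives
\begin{equation}\label{planck}
\tau\;\ge\;\frac{N}{2\pi}
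\left[\ln\frac{\min\{w,\ln(1/\varepsilon)\}}{\ln4N}-1\right].
\end{equation}
The bound of \cite{abiuso} remains the better one for narrow ranges or low
accuracy, but it never exceeds $1/2$, whereas (\ref{planck}) is unbounded. The
factor $N$, in place of the $\sqrt N$ of quantum search, is in keeping with the
known loss of the search speedup when time cannot be reversed \cite{tang,allen}.

\section{Clocks, Coins and the Least Time in One State}

Two devices will be used to build baths. All durations in a construction are
multiples of one fixed unit, and the $t_n$ are taken to be these multiples.

The first device is a form of phase estimation. A {\it clock round} of integer
size $R$ uses a bath coordinate $x\in X$, prepared in a state $\phi$ supported
in
$$
B_R=\{x\in X:\ |x_k|\le R\text{ for all }k\}.
$$
Controlled by $x$, the bath holds the subsystem in each state $k$ in turn for a
time $R+x_k$. The round lasts $NR$ and leaves the clock in the state
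$\phi(x)e^{-i\bH\cdot x}$. If $|\phi|$ is even, each occupation time is $R$,
whatever $\bH$ may be. With the unitary Fourier transform
$$
\hat\phi(y)=(2\pi)^{-(N-1)/2}\int_X\phi(x)e^{iy\cdot x}\,dx,
$$
a measurement of $y$ has density $|\hat\phi(y-\bH)|^2$. Dilating a fixed smooth
even $\phi$ from $B_1$ to $B_R$ gives a reading $y=\bH+\nu/R$, where the noise
$\nu$ has a fixed law with finite mean length.

The second device removes small errors exactly, in the manner of a Bernoulli
factory \cite{keane}.

\medskip
\noindent{\bf Lemma.} {\it Let $F$ be smooth. Suppose that on $\Omega_{w+1}$ one
has $0<\delta\le F\le1-\delta$ and that the derivatives of $F$ up to order $N+1$
are bounded by $M\ge1$. Then a bath can toss a coin whose probability of heads
is exactly $F(\bH)$ for all $\bH\in\Omega_w$. Its occupation times do not depend
on $\bH$ and are at most $CM(1+w)^N/\delta$.}
\medskip

To see this, multiply $F-\frac12$ by a smooth cutoff with values in $[0,1]$,
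equal to one on $\Omega_w$ and supported in $\Omega_{w+1}$. The cutoff may be
chosen with derivatives bounded independently of $w$. The product $f$ satisfies
$|f|\le\frac12-\delta$, and integration by parts gives
$$
f(\bH)=\int_X\check f(\xi)e^{i\xi\cdot\bH}d\xi,\qquad
\int_X(1+|\xi|)\,|\check f|\,d\xi\le CM(1+w)^N .
$$
The remainder $r(\bH)=f(\bH)-\mathbb{E}f(\bH+\nu/R)$ has Fourier density
$\check r=\check f\,(1-\mathbb{E}e^{i\xi\cdot\nu/R})$. Since
$|\check r|\le|\check f|\min\{2,C|\xi|/R\}$, some integer
$R\le CM(1+w)^N/\delta$ makes $\int|\check r|\le\delta/2$.

With probability $1-\delta$, take a reading $y$ in a round of size $R$ and
declare heads with probability $\frac12+f(y)/(1-\delta)\in[0,1]$. With
probability $\delta$, draw $\xi$ from the subprobability density
$2|\check r|/\delta$, tossing a fair coin if none is drawn. Given $\xi$, run a
round of size $\lceil|\xi|\rceil$ with a two-valued clock, in an equal
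superposition of $x=\pm\xi/2$. Interfere the two branches so that heads has
probability $\frac12[1+\cos(\xi\cdot\bH+\arg\check r(\xi))]$. Altogether heads
has probability
$$
\tfrac12+\mathbb{E}f(\bH+\nu/R)+r(\bH)=\tfrac12+f(\bH).
$$
Each occupation time equals
$(1-\delta)R+2\int\lceil|\xi|\rceil\,|\check r|\,d\xi$, and the lemma follows.

The least time in one state can now be found for every range. The $k$th line
through $\bH\in\Omega_w$ stays in $\Omega_w$ for $s_-\le s\le s_+$, where
$$
s_-=\max_{j\ne k}H_j-H_k-w,\qquad s_+=\min_{j\ne k}H_j-H_k+w .
$$

\noindent{\bf Proposition 2.} {\it Let $0<w<\infty$, $\bH\in\Omega_w$ and
$p_k=p_k(\bH)$. Over all exact baths of range $w$,}
\begin{equation}\label{exact}
\inf\Delta t_k(\bH)=\frac1{2\pi}\int_{s_-}^{s_+}
\frac{p_ks+\ln(1-p_k+p_ke^{-s})}{s^2}\,ds .
\end{equation}

The numerator is $D(p(\bH)\|p(\bH+s\be_k))$, so Proposition 1 gives the lower
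bound. For the upper bound call the given point $\bH^0$ and fix $l\ne k$. Use as
coordinates $u=H_k-H_l$ and the vector $y$ of the $N-2$ other differences
$H_j-H_l$.

First, $p$ is replaced by a periodic function. Take a smooth cutoff
$0\le\chi\le1$, equal to one on $\Omega_w$ and supported in $\Omega_{w+\eta}$.
Repeat the function $\chi p+(1-\chi)p(\bH^0)$ in $u$ with period $2\pi n$, where
$n$ is a large integer. The result $\bar p$ is a probability vector, bounded
below and with bounded derivatives, which agrees with $p$ on $\Omega_w$. On the
line through $\bH^0$ it equals $p(\bH^0)$ outside $[s_--\eta,s_++\eta]$ and the
periodic images of that interval. By convexity of $D$, the interval contributes
to $I_k[\bar p](\bH^0)$ at most the integral (\ref{exact}) with these widened
limits. The contribution of the images vanishes as $n\to\infty$. It therefore
suffices to approach $I_k[\bar p](\bH^0)$ for fixed $\eta$ and $n$.

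Let $\bar p^{(m)}$ be the Fourier partial sum of degree $m$ in $u$. It converges
to $\bar p$ uniformly with each derivative, and for large $m$ it is a positive
probability vector. The Fej\'er--Riesz theorem gives, for each $y$,
$$
\bar p^{(m)}_j(u,y)=|a_j(\zeta)|^2,\qquad\zeta=e^{-iu/n},
$$
with polynomials $a_j$ of degree at most $m$ having no zeros in $|\zeta|\le1$.
The column $a=\sum_{r=0}^mc_r\zeta^r$ is factored as in quantum signal
processing \cite{qsp}. Its norm is one on the unit circle, so $c_0\perp c_m$. If
$\Pi$ projects onto the span of $c_m$, then $(1-\Pi+\zeta^{-1}\Pi)a$ is a
polynomial column of degree at most $m-1$, again of unit norm on the circle. By
induction $a$ is a product of $m$ factors $1-\Pi+\zeta\Pi$ applied to a constant
unit vector.

A bath with an $N$-level register realizes such a factor, up to an overall
phase, in a time $1/n$. It holds the subsystem in state $k$ on the range of
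$\Pi$ and in state $l$ on the complement. Measuring the register after the last
factor gives the distribution $\bar p^{(m)}(u,y)$. Because the $a_j$ have no
zeros, the equality case of Proposition 1 applies. The time in state $k$ is
exactly $I_k[\bar p^{(m)}](u,y)$.

The bath does not know $y$. It first reads it in a clock round of size $R$ on
the $N-1$ states other than $k$, which adds nothing to $\Delta t_k$, and then
uses the reading in place of $y$. (For $N=2$ this step is absent.) The resulting
distribution $q^\circ$ is $\bar p^{(m)}$ averaged over the noise in $y$. As
$m,R\to\infty$ it tends to $\bar p$ uniformly with each derivative. The time in
state $k$ at $\bH^0$ tends to $I_k[\bar p](\bH^0)$ by dominated convergence, the
integrands being bounded by a fixed multiple of $\min\{1,s^{-2}\}$.

Finally, let $\mu$ be small, and take $m$ and $R$ so large that $q^\circ$ is
within $\mu^2$ of $\bar p$ in $C^{N+1}$. With probability $\mu$, replace the
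whole procedure by a draw from $q'=q^\circ+(\bar p-q^\circ)/\mu$. The draw is
made with at most $N-1$ coins, of biases $q'_j/(q'_j+\cdots+q'_N)$. Since
$q'\to\bar p$ in $C^{N+1}$, the lemma bounds their duration uniformly as
$\mu\to0$. On $\Omega_w$ the result has distribution $(1-\mu)q^\circ+\mu q'=p$,
and the added time vanishes with $\mu$. This proves (\ref{exact}).

\section{Matching All $N$ Times and the Derivation of the Temperature Formula}

The preceding bath saves time in one state by spending it freely in the others.
For a wide range no such trade is necessary at leading order.

\medskip
\noindent{\bf Proposition 3.} {\it There is a constant $C$ with the following
properties. Let $w\ge C$, $L=\ln w$ and $\tau_*=L/2\pi+C\sqrt L$.

(i) Some exact bath of range $w$ has $\Delta t_k(\bH)\le\tau_*-2$ for all $k$
and all $\bH\in X$. It satisfies (\ref{canon}) with $\varepsilon=e^{-w}$ on the
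whole of $X$.

(ii) Let $T_1,\ldots,T_N$ be smooth near $\Omega_w$, with $T_k\ge\tau_*$ on
$\Omega_w$. Then some exact bath of range $w$ has $\Delta t_k=T_k$ on $\Omega_w$
for every $k$.}
\medskip

The idea is to read the energies with a clock and to accept state $j$ with the
Gibbs probability of the reading. For Gaussian noise a small shift removes the
resulting bias. This is the penalty method \cite{ceperley}, which has a
counterpart in quantum Gibbs sampling \cite{ckg}. The difficulty is to confine
the clock to $B_R$, with $R$ only $L/2\pi$, without disturbing probabilities as
small as $e^{-w}$. We use a different complex translate of one analytic cutoff
for each result $j$.

{\it The filters.} Put
$$
\alpha=L^{-1/2},\qquad\kappa=2\pi\Big(1-\frac1L\Big),\qquad
\lambda=\frac{e^{-\pi^2\sqrt L}}{N^2L},\qquad
R=\Big\lceil\frac1\kappa\ln\frac{8wL}{\lambda}\Big\rceil
=\frac{L}{2\pi}+O(\sqrt L).
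$$
Let $\gamma\propto e^{-\alpha|x|^2}$ be normalized in $L_2(X)$. Let $b_j$ be the
vector with entry $\frac14$ in position $j$ and $-\frac14$ elsewhere. Define
\begin{equation}\label{filters}
c_j(x)=\exp\Big[-\lambda\sum_k\cosh\kappa(x_k+ib_{jk})\Big],\qquad
g_j(x)=\gamma(x)\,e^{-i\alpha x_j}\,c_j(x).
\end{equation}
For real $t$ and $|b|\le\frac14$,
\begin{equation}\label{strip}
\mathrm{Re}\cosh\kappa(t+ib)\ge\cos(\kappa/4)\cosh\kappa t
\ge L^{-1}\cosh\kappa t .
\end{equation}
Hence $|c_j|\le1$ everywhere, and $|c_j|\le e^{-4w}$ outside $B_R$. Also
$|c_j-1|\le\lambda\sum_k\cosh\kappa x_k$. Under the density $\gamma^2$ each
$x_k$ is a centered Gaussian of variance at most $1/4\alpha$, so
$\|\gamma\cosh\kappa x_k\|\le e^{\kappa^2/4\alpha}\le e^{\pi^2\sqrt L}$.
Therefore
\begin{equation}\label{close}
\sum_j\|\gamma\,(c_j-1)\|^2\le L^{-2}.
\end{equation}

Up to a constant independent of $j$, $g_j(x)$ is the value at $z=x+ib_j$ of the
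entire function $\exp[-\sum_k(\alpha z_k^2+\lambda\cosh\kappa z_k)]$. The
difference $b_j-b_l=\frac12(\be_j-\be_l)$ lies in $X$. By (\ref{strip}) the
function has Gaussian decay for all imaginary parts between $b_l$ and $b_j$.
Shifting the contour gives $\hat g_j(\xi)=e^{(\xi_j-\xi_l)/2}\hat g_l(\xi)$. Thus
$\sigma(\xi)=e^{-\xi_j}|\hat g_j(\xi)|^2$, $\xi\in X$, does not depend on $j$,
and
\begin{equation}\label{Q}
Q_j(\bH):=\int_Xp_j(y)\,|\hat g_j(y-\bH)|^2\,dy
=e^{-H_j}\int_X\frac{\sigma(y-\bH)}{Z(y)}\,dy .
\end{equation}
The $Q_j$ are exactly in Gibbs ratio.

Their sum is large enough. Indeed
$e^{-\alpha}p_j(y)\le p_j(y+\alpha\be_j)\le p_j(y)$, and multiplication by
$e^{-i\alpha x_j}$ translates the Fourier transform by $\alpha\be_j$. For any
$f\in L_2(X)$ it follows that
\begin{equation}\label{frame}
e^{-\alpha}\|f\|^2\le
\sum_j\big\|\sqrt{p_j}\,(e^{-i\alpha x_j}f)^{\wedge}\big\|^2\le\|f\|^2 .
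\end{equation}
Take $f=\gamma e^{-i\bH\cdot x}$. The triangle inequality and (\ref{close}) give
\begin{equation}\label{sumQ}
\sum_jQ_j(\bH)\ge(e^{-\alpha/2}-L^{-1})^2=1-O(L^{-1/2}).
\end{equation}

{\it The measurement.} On $B_R$ define
$$
\rho=\gamma^2\Big[1+\frac1L+(1+L)\sum_j|c_j-1|^2\Big],\qquad
\Gamma=\int_{B_R}\rho\le1+\frac3L .
$$
The function $\rho$ is even, since $c_j(-x)=\overline{c_j(x)}$. For
$f\in L_2(B_R)$, extended by zero, put
$V_jf=\sqrt{p_j}\,(g_jf/\sqrt\rho)^{\wedge}$. Split $c_j=1+(c_j-1)$ in
(\ref{filters}) and use $|a+b|^2\le(1+L^{-1})|a|^2+(1+L)|b|^2$. Applying
(\ref{frame}) to the first part and $p_j\le1$ to the second gives
$$
\sum_j\|V_jf\|^2\le\Big(1+\frac1L\Big)\Big\|\frac{\gamma f}{\sqrt\rho}\Big\|^2
+(1+L)\sum_j\Big\|\frac{\gamma(c_j-1)f}{\sqrt\rho}\Big\|^2=\|f\|^2 .
$$
So the operators $V_j^\dagger V_j$, completed by one outcome meaning rejection,
form a measurement. Apply it after a clock round with $\phi=\sqrt{\rho/\Gamma}$.
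State $j$ is accepted with probability $\tilde Q_j/\Gamma$, where $\tilde Q_j$
is the first integral in (\ref{Q}) with $g_j$ replaced by its restriction
$\tilde g_j$ to $B_R$.

Since $\|g_j\|\le1$ and $\|g_j-\tilde g_j\|\le e^{-4w}$, the squared moduli of
the two Fourier transforms differ by at most $2e^{-4w}$ in $L_1$. After the
substitution $y=\bH+\xi$ all derivatives in $\bH$ fall on $p_j$, whose
derivatives are bounded. Hence $Q_j$ and $\tilde Q_j$ are smooth and
\begin{equation}\label{trunc}
\|Q_j-\tilde Q_j\|_{C^{N+1}(X)}\le Ce^{-4w}.
\end{equation}
In particular $\Gamma\ge\sum_j\tilde Q_j\ge\frac12$ for large $w$.

{\it The cycle.} Let $\mu=e^{-2w}$. With probability $1-\mu$ an attempt consists
of the round just described. Otherwise $j$ is chosen uniformly and is accepted
on heads of a coin with bias
$$
F_j=\frac{p_j}{2}+\frac{N(1-\mu)}{\mu\,\Gamma}\,(Q_j-\tilde Q_j).
$$
By (\ref{trunc}) the second term is $O(e^{-2w})$ in $C^{N+1}$, while
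$p_j\ge e^{-w-1}/N$ on $\Omega_{w+1}$. The lemma applies with
$\delta=e^{-w-1}/4N$ and $M=O(1)$. The coins add only $O(\mu w^Ne^{w})=O(1)$ to
the mean duration of an attempt. An attempt thus spends a mean time
$t_k^0=R+O(1)$ in state $k$, independent of $\bH$. On $\Omega_w$ it accepts $j$
with probability
\begin{equation}\label{accept}
\frac{1-\mu}{\Gamma}\,Q_j+\frac{\mu}{2N}\,p_j=h\,p_j,\qquad
h=\frac{1-\mu}{\Gamma}\sum_lQ_l+\frac{\mu}{2N}\ge1-O(L^{-1/2}),
\end{equation}
by (\ref{Q}) and (\ref{sumQ}). Outside $\Omega_w$ the probability differs from
$hp_j$ by $O(\mu)$.

Independent attempts are repeated until a state is accepted, and the subsystem
is left in that state. On $\Omega_w$ this gives $q=p$ and
$\Delta t_k=t_k^0/h\le L/2\pi+O(\sqrt L)$. Elsewhere $q=p+O(e^{-2w})$, with the
same estimate for the times. This proves (i).

For (ii), note that $T_k-t_k^0/h-1\ge1$ on $\Omega_w$. Divide these functions by
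an integer $M$ so large that the quotients $G_k$ are at most $\frac12$ there.
Extend the $G_k$ smoothly from $\Omega_w$ to $X$, with values in a compact
subinterval of $(0,1)$. By the lemma, tossing all $N$ coins $G_k$ takes a mean
time $d_k$ in state $k$, independent of $\bH$. Choose an integer
$n\ge\max_kd_k$, and precede the cycle by two steps. First, with probability
$1/n$, toss the coins and hold the subsystem in state $k$ for a time $nM$
whenever the $k$th shows heads. Second, for each $k$, hold it in state $k$ for
unit time with probability $1-d_k/n$. The time added to state $k$ is
$MG_k+1=T_k-t_k^0/h$. This completes the proof of Proposition 3.

\medskip
Three consequences follow, and the units are now restored.

The first is the least duration of a cycle. For any range and accuracy put
$L=\ln\min\{W/\theta,\ln(1/\varepsilon)\}$, which is $\ln(W/\theta)$ for an
exact bath. Let $L$ be large and $S(\bH)\le\theta e^{\sqrt L}$. The lower bound
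(\ref{lower}) then matches Proposition 3(i), applied with $w=e^L$, and
\begin{equation}\label{cycle}
\inf\|\bt\|_1=\frac{N\hbar}{2\pi\theta}\,\big[L+O(\sqrt L)\big].
\end{equation}
For accuracy $\varepsilon$ at all energies the leading term is
$(N\hbar/2\pi\theta)\ln\ln(1/\varepsilon)$.

The second concerns the surfaces defined by (\ref{ratios}) and (\ref{ford}).
Place state $k$ a distance $W/5$ above all the others. On those surfaces
$\Delta t_k\le Ke^{-W/5\theta}/\theta$. For an exact bath the right side of
(\ref{lower}) tends to $(\ln4-1)/2\pi>1/20$ at this point. Hence, for large
$W/\theta$, an exact bath can produce Ford's surface on its range only if
$$
K\ge\frac{\hbar}{20}\,e^{W/5\theta}.
$$
No fixed constant serves for all ranges. With a large enough $K$ the surface is
attainable by Proposition 3(ii), but so is a large enough dilatation of any
other smooth positive surface. Equation (\ref{ford}) may still be used to define
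an effective temperature. For the cycles considered here, the dynamics does not
single it out.

The third is the limiting surface itself. In Proposition 3(ii) take
$$
T_k=\frac{\hbar\tau_*}{\theta}\,e^{-H_k/\theta}
\Big(\sum_je^{LH_j/\theta}\Big)^{1/L}.
$$
These times have the ratios (\ref{ratios}), and $\theta\min_kT_k/\hbar$ lies
between $\tau_*$ and $N^{1/L}\tau_*=\tau_*+O(1)$. There is thus an exact bath
whose occupation times obey (\ref{ratios}) and, throughout its range,
\begin{equation}\label{formula}
\theta(\bt)=\frac{\hbar\,\big[L+O(\sqrt L)\big]}{2\pi\,\min_k\Delta t_k},
\qquad L=\ln\frac W\theta .
\end{equation}
By (\ref{lower}), every exact bath of the same range satisfies (\ref{formula})
with $\ge$ in place of equality, wherever $S(\bH)\le\theta e^{\sqrt L}$. The
baths attaining the limit are engineered ones, with unrestricted coupling and a
known state basis, and the order $\sqrt L$ of the remainder is not claimed to be
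optimal.

At fixed $W/\theta$ the formula has the inverse scaling between energy and time
found in \cite{ford}. It may again be written as a relation between norms,
$$
\theta\simeq\frac{\hbar L}{2\pi}\,
\Big\|\Big(\frac1{\Delta t_1},\ldots,\frac1{\Delta t_N}\Big)\Big\|_\infty .
$$
To leading order, the limiting surfaces of constant temperature are the
boundaries of translated orthants, and the temperature is read from the time
spent in the rare state.

\begin{thebibliography}{99}
\bibitem{ford} D.~Ford, {\it Surfaces of constant temperature in time},
arXiv:cond-mat/0510291 (2005).
\bibitem{fh} D.~Ford and S.~Huntsman, Physica A {\bf 365}, 34 (2006).
\bibitem{hunt} S.~Huntsman, {\it Effective temperature for finite systems},
arXiv:0904.3881; {\it Sampling and statistical physics via symmetry},
arXiv:2104.00753; {\it Physical geometry of channel degradation},
arXiv:2201.09081.
\bibitem{abiuso} P.~Abiuso, A.~Rolandi, J.~Calsamiglia, P.~Sekatski and
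M.~Perarnau-Llobet, {\it An information-theoretic proof of the Planckian bound
for thermalization}, arXiv:2506.19188.
\bibitem{jimenez} J.~Jim\'enez-Rodr\'iguez, J.~Calsamiglia and
M.~Perarnau-Llobet, {\it Planckian bounds on thermalization times of strongly
coupled open quantum systems}, arXiv:2611.34401.
\bibitem{smith} F.~T.~Smith, Phys. Rev. {\bf 118}, 349 (1960).
\bibitem{belovs} A.~Belovs and D.~Yolcu, {\it One-way ticket to Las Vegas and
the quantum adversary}, arXiv:2301.02003.
\bibitem{aldous} D.~Aldous and P.~Diaconis, Adv. Appl. Math. {\bf 8}, 69 (1987).
\bibitem{bode} H.~W.~Bode, {\it Network Analysis and Feedback Amplifier Design}
(Van Nostrand, 1945).
\bibitem{garnett} J.~B.~Garnett, {\it Bounded Analytic Functions}
(Academic Press, 1981), Chap.~II.
\bibitem{tang} E.~Tang and J.~Wright, {\it Amplitude amplification and
estimation require inverses}, arXiv:2507.23787.
\bibitem{allen} R.~R.~Allen, M.~C.~Caro, Y.~Chen, T.~Gur and A.~Lowe,
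{\it The power of time reversal in Hamiltonian property testing},
arXiv:2610.04996.
\bibitem{keane} M.~S.~Keane and G.~L.~O'Brien, ACM Trans. Model. Comput. Simul.
{\bf 4}, 213 (1994).
\bibitem{qsp} J.~Haah, Quantum {\bf 3}, 190 (2019); D.~Motlagh and N.~Wiebe,
PRX Quantum {\bf 5}, 020368 (2024).
\bibitem{ceperley} D.~M.~Ceperley and M.~Dewing, J. Chem. Phys. {\bf 110}, 9812
(1999).
\bibitem{ckg} C.-F.~Chen, M.~J.~Kastoryano and A.~Gily\'en, {\it An efficient
and exact noncommutative quantum Gibbs sampler}, arXiv:2311.09207.
\end{thebibliography}

\end{document}
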